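\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\osc}{ess\,osc}
\newcommand{\R}{\mathbb R}
\newcommand{\ro}{\varrho}
\newcommand{\te}{\vartheta}
\newcommand{\uu}{\mathbf u}
\newcommand{\mm}{\mathbf m}
\newcommand{\ff}{\mathbf f}
\newcommand{\qq}{\mathbf q}
\newcommand{\nn}{\mathbf n}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\SSS}{\mathbb S}
\newcommand{\TT}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\AAA}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\MM}{\mathbb M}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
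\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ms}{\mathfrak m}
\newcommand{\ov}{\overline}
\newcommand{\weak}{\rightharpoonup}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{rem}{Remark}
\newtheorem*{remm}{Remark concerning the method}

\title{Time-periodic solutions to the full Navier--Stokes--Fourier system for adiabatic exponents above $21/16$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} We prove that a viscous compressible heat-conducting fluid in a bounded three-dimensional domain, driven by an arbitrary bounded time-periodic force, admits a time-periodic weak solution whenever $\gamma>21/16$. The result holds both with and without radiation on the boundary. It lowers the thresholds $23/15$ and $8/5$ of Axmann and Pokorn\'y \cite{AP} and covers the values $\gamma=7/5$ and $\gamma=4/3$. The main tool is an estimate of the density, valid up to a no-slip boundary, which uses convex test functions on flat space-time ellipsoids.

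\section{Introduction}

The density $\ro$, the velocity $\uu$ and the temperature $\te$ of a heat-conducting gas in a bounded domain $\Omega\subset\R^3$ obey the balance laws for mass, momentum, entropy and total energy,
\begin{gather}
\partial_t\ro+\dv(\ro\uu)=0,\label{eq1}\\
\partial_t(\ro\uu)+\dv(\ro\uu\otimes\uu)+\nabla p=\dv\SSS+\ro\ff,\\
\partial_t(\ro s)+\dv(\ro s\uu)+\dv(\qq/\te)=\sigma,\\
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Big(\frac12\ro|\uu|^2+\ro e\Big)=\int_\Omega\ro\ff\cdot\uu-\int_{\partial\Omega}\qq\cdot\nn .\label{eq4}
\end{gather}
We use the constitutive relations of \cite{AP}. The stress and the heat flux are
\[
\SSS=\mu(\te)\Big(\nabla\uu+\nabla^T\uu-\frac23\dv\uu\,\II\Big)+\eta(\te)\dv\uu\,\II,\qquad \qq=-\kappa(\te)\nabla\te ,
\]
where $\mu$ is globally Lipschitz, $\eta$ and $\kappa$ are continuous, and
\[
\mu(\te)\ge c(1+\te),\qquad 0\le\eta(\te)\le C(1+\te),\qquad c(1+\te^3)\le\kappa(\te)\le C(1+\te^3)
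\]
with positive constants $c,C$. For $a,c_v>0$ and $\gamma>1$ we set
\[
p=\ro^\gamma+\ro\te+\frac a3\te^4,\qquad
e=\frac{\ro^{\gamma-1}}{\gamma-1}+c_v\te+\frac{a\te^4}{\ro},\qquad
s=\ln\frac{\te^{c_v}}{\ro}+\frac{4a\te^3}{3\ro}.
\]
The force $\ff\in L^\infty(\R\times\Omega;\R^3)$ has period $L$ in time. On $\partial\Omega$ we prescribe
\begin{equation}\label{bc}
\uu=\mathbf 0,\qquad \qq\cdot\nn=d(x,\te)(\te-\Theta_0(x)),\qquad \Theta_0\ge c>0 .
\end{equation}
The coefficient $d$ is measurable in $x$ and continuous in $\te$. It describes either a radiating wall,\footnote{In \cite{AP} only $\Theta_0\in L^1(\partial\Omega)$ is listed in both cases. For a radiating wall the energy estimate there, like ours, has to absorb $\int\te^3\Theta_0$ into $\int\te^4$. This is why we ask for $\Theta_0\in L^4(\partial\Omega)$.}
\begin{equation}\label{rad}
c(1+\te^3)\le d(x,\te)\le C(1+\te^3),\qquad \Theta_0\in L^4(\partial\Omega),
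\end{equation}
or a wall without radiation,
\begin{equation}\label{norad}
d=d(x),\qquad c\le d(x)\le C,\qquad\Theta_0\in L^1(\partial\Omega).
\end{equation}

Large time-periodic solutions of the isentropic system were found in \cite{FMPS} for $\gamma\ge9/5$ and in \cite{CT} for $\gamma>5/3$. The full system was first treated in \cite{FMNP}, with $\gamma=5/3$; see \cite{FGS} for a prescribed boundary temperature and a potential force. Axmann and Pokorn\'y \cite{AP} reached $\gamma>23/15$ with radiation on the boundary and $\gamma>8/5$ without it. To our knowledge these ranges have not been improved since. Their method needs $\gamma>3/2$ to control the convective term, as does the classical theory of the initial value problem \cite{Li,FNP}.

For the isentropic initial value problem with constant viscosities, the value $3/2$ has recently been passed. Hong, Peng and Zhu \cite{HPZ} obtain $\gamma>4/3$ on the torus and remark that their argument extends to bounded domains. Liu and Zhang \cite{LZ} obtain $\gamma>9/8$ in the whole space. In both papers the energy is bounded by its initial value. In the periodic problem no such bound is given, and it has to be proved together with the estimate of the density. We also have to deal with a no-slip wall and with viscosities that depend on the temperature.

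The paper is organized as follows. After defining the solutions, we state the results in Section~2 and prove the pressure estimates on which they rest. Section~3 recalls the approximate problem and bounds its solutions in the case \eqref{rad}. The limit passage, common to both cases, is carried out in Section~4. The bounds in the case \eqref{norad} are proved in the Appendix.

\subsection{Definition of the solution}

Put $S^1=\R/L\mathbb Z$, $Q=S^1\times\Omega$ and $\Sigma=S^1\times\partial\Omega$. We abbreviate $L^r(S^1;X(\Omega))$ to $L^r(X)$. As in \cite{AP}, a \emph{time-periodic variational entropy solution} of \eqref{eq1}--\eqref{bc} is a triple with $\ro\ge0$ and $\te>0$ a.e.,
\[
\ro\in L^\infty(L^\gamma),\quad \uu\in L^2(W^{1,2}_0),\quad \te\in L^\infty(L^4),\quad \te^{3/2},\ \ln\te\in L^2(W^{1,2}),
\]
for which the following identities hold, all integrands being integrable. For $\psi\in C^\infty(\ov Q)$, and for $b(z)=z$ as well as for every $b\in C^1[0,\infty)$ with $b'$ compactly supported,
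\begin{equation}\label{ren}
\int_Q\Big(b(\ro)\partial_t\psi+b(\ro)\uu\cdot\nabla\psi+\big(b(\ro)-\ro b'(\ro)\big)\dv\uu\,\psi\Big)=0 .
\end{equation}
For $\bphi\in C^\infty(\ov Q;\R^3)$ vanishing on $\Sigma$,
\begin{equation}\label{mom}
\int_Q\big(\ro\uu\cdot\partial_t\bphi+\ro\uu\otimes\uu:\nabla\bphi+p\dv\bphi\big)=\int_Q\big(\SSS:\nabla\bphi-\ro\ff\cdot\bphi\big).
\end{equation}
There is a measure $\sigma\ge\te^{-1}\SSS:\nabla\uu+\kappa(\te)\te^{-2}|\nabla\te|^2$ on $\ov Q$ such that, for $\psi\in C^\infty(\ov Q)$,
\begin{equation}\label{ent}
\int_Q\Big(\ro s\,\partial_t\psi+\ro s\uu\cdot\nabla\psi+\frac\qq\te\cdot\nabla\psi\Big)=\int_\Sigma\frac{d(\te-\Theta_0)}{\te}\psi-\langle\sigma,\psi\rangle .
\end{equation}
Finally, for $\psi\in C^\infty(S^1)$,
\begin{equation}\label{ene}
\int_Q\Big(\frac12\ro|\uu|^2+\ro e\Big)\partial_t\psi=\int_\Sigma d(\te-\Theta_0)\psi-\int_Q\ro\ff\cdot\uu\,\psi .
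\end{equation}

We write $A\lesssim A'$ if $A\le CA'$ with $C$ depending only on the data and on fixed exponents. In particular, $C$ never depends on the approximation parameter $\delta$.

\section{Main result and a-priori bounds}

\subsection{Main results}

\begin{thm}\label{T1}
Let $\Omega\subset\R^3$ be a bounded domain of class $C^{2+\nu}$, and let the hypotheses of Section~1 hold with
\[
\gamma>\frac{21}{16}\quad\text{and $d$ satisfying \eqref{rad}.}
\]
Then for every $M_0>0$ there is a time-periodic variational entropy solution with $\int_\Omega\ro(t)=M_0$. It satisfies $\te\in L^{13/3}(\Sigma)$, $\ro\in L^{\gamma+1/9}(Q)$, and $\ro\in L^{4q/5}(L^q)$ for $\frac32\le q<\gamma+\frac3{16}$.
\end{thm}

\begin{thm}\label{T2}
The conclusions of Theorem~\ref{T1} also hold for $\gamma>\frac{21}{16}$ and $d$ satisfying \eqref{norad}.
\end{thm}

\begin{rem}
We have $\frac{21}{16}<\frac43<\frac75<\frac32<\frac{23}{15}<\frac85$. The threshold is the condition $\gamma+\frac3{16}>\frac32$, and we do not claim that it is optimal.
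\end{rem}

\begin{remm}
Testing the balances of mass and momentum by the gradient of a convex function of $(t,x)$ is Serre's idea \cite{Se}. Hong, Peng and Zhu \cite{HPZ} made it compatible with viscosity by bounding the Hessian of the transport potential, using the barycentric transport of \cite{GJ}. Lemma~\ref{Lconv} is a space-time version of their construction, and the alternative in its statement comes from their paper. A covering argument, built from the momentum equation, also appears in \cite{LZ}. The new points here are the localization to cells that flatten near the wall, the resulting Proposition~\ref{Pmain} with its explicit dependence on the energy, and its use to bound the energy of periodic flows.
\end{remm}

\subsection{Pressure estimates}

This subsection uses only the balances of mass and momentum. Let $0\le\delta\le1$. Suppose that $\ro\ge0$, $\uu\in L^2(W^{1,2}_0)$, a function $P\ge0$ and a tensor field $\TT$ satisfy $\int_\Omega\ro(t)=M_0$ and, in $\mathcal D'(Q)$,
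\begin{equation}\label{sys}
\partial_t\ro+\dv(\ro\uu)=0,\qquad
\partial_t\big((\delta+\ro)\uu\big)+\dv(\ro\uu\otimes\uu)+\nabla P=\dv\TT+\ro\ff .
\end{equation}
Let $\dd$ be the signed distance to $\partial\Omega$, positive in $\Omega$. We assume that, for some numbers $N\ge1$ and $\beta\in(0,1]$ and all $h>0$,
\begin{equation}\label{hyp}
\int_Q\big(\ro|\uu|^2+P+|\nabla\uu|^2\big)\lesssim N,\qquad
\|\TT\|_{L^{4/3}(Q)}\lesssim\beta N,\qquad
\int_{Q\cap\{\dd<h\}}|\TT|\lesssim\beta Nh^{1/2},
\end{equation}
and that
\begin{equation}\label{Z}
Z:=1+\|\ro\|_{L^{6/5}(L^{3/2})}<\infty .
\end{equation}
All fluxes in \eqref{sys} are integrable. By cutting off and mollifying, we may therefore use Lipschitz test functions that vanish on $\Sigma$.

\begin{prop}\label{Pmain}
Assume \eqref{sys}--\eqref{Z}. Let $\lambda,P_0,y>0$ and $\Lambda\ge1$. Let $\cF\subset Q$ be a measurable set on which $\ro\ge\lambda$ and $P\ge P_0$, and almost all of whose time slices have measure at most $y$. If
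\begin{equation}\label{R}
R:=\frac{\lambda N}{P_0\,y}\ \ge\ \frac12\min\big\{\Lambda^8,\ \Lambda^5+Z\beta^2\Lambda^{19/3}\big\},
\end{equation}
then $P_0|\cF|\lesssim N\Lambda^{-1}\ln(2\Lambda)$.
\end{prop}

We prepare the proof with two lemmas.

\subsubsection{A convex test function}

Let $\BB$ be the open unit ball of $\R^4$.

\begin{lem}\label{Lconv}
Let $E\subset\BB$ have positive measure, and let $\KK$ be a symmetric positive definite matrix. There is a convex $\Psi\in C^{1,1}(\R^4)$ with $|\nabla\Psi|\le1$ and $0\le D^2\Psi\le\KK$ such that, almost everywhere in $E$,
\[
\det D^2\Psi\ge\frac{|\BB|}{|E|}\qquad\text{or}\qquad\det(\KK-D^2\Psi)=0 .
\]
\end{lem}

\begin{proof}
We adapt Gangbo's variational argument \cite{Ga}. Put
\[
g_\KK(z)=\inf_\zeta\Big\{g(\zeta)+\frac12\KK(z-\zeta)\cdot(z-\zeta)\Big\},\qquad g^*(\xi)=\sup_\zeta\{\xi\cdot\zeta-g(\zeta)\},
\]
\[
J(g)=\frac1{|E|}\int_Eg_\KK+\frac1{|\BB|}\int_\BB g^* .
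\]
Adding a constant to $g$ does not change $J$. The convex $1$-Lipschitz functions with $g(0)=0$ form a compact set for locally uniform convergence. On this set the first term of $J$ is continuous. The second is lower semicontinuous by Fatou's lemma, since $g^*\ge0$, and it vanishes for $g=|\cdot|$. Hence $J$ has a minimizer $g$ among convex $1$-Lipschitz functions, and the convex function $g^*$ is finite on $\BB$.

Let $\phi\in C_c(\R^4)$ and $G=g+\varepsilon\phi$. The function $\tilde g(\zeta)=\sup_{\xi\in\BB}\{\xi\cdot\zeta-G^*(\xi)\}$ is convex and $1$-Lipschitz. It satisfies $\tilde g\le G$, and $\tilde g^*\le G^*$ on $\BB$. Therefore $J(g)\le J(\tilde g)\le J(g+\varepsilon\phi)$ for all real $\varepsilon$.

The infimum defining $g_\KK(z)$ is attained at a unique point $\pi(z)$. For almost every $\xi\in\BB$, the supremum defining $g^*(\xi)$ is attained only at $\nabla g^*(\xi)$. Both problems are coercive, and the difference quotients in $\varepsilon$ are bounded by $\|\phi\|_\infty$. Differentiating at $\varepsilon=0$, we get
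\begin{equation}\label{push}
\frac1{|E|}\int_E\phi\circ\pi=\frac1{|\BB|}\int_\BB\phi\circ\nabla g^*\qquad\text{for all }\phi\in C_c(\R^4).
\end{equation}

Take $\Psi=g_\KK$. This Moreau envelope is convex and $C^{1,1}$, with $0\le D^2\Psi\le\KK$ and
\[
\nabla\Psi(z)=\KK(z-\pi(z))\in\partial g(\pi(z)).
\]
In particular $|\nabla\Psi|\le1$. The fibres $\pi^{-1}(\zeta)=\zeta+\KK^{-1}\partial g(\zeta)$ are convex.

Let $F\subset E$ be a compact set at each point of which $D^2\Psi$ exists and $\KK-D^2\Psi$ is invertible. For $z\in F$ the matrix $D\pi(z)$ is invertible, so the convex fibre through $z$ is a single point. Thus $\partial g(\pi(z))=\{\nabla\Psi(z)\}$. It follows that $\nabla g^*(\xi)\in\pi(F)$ implies $\xi\in\nabla\Psi(F)$. By \eqref{push} and the area formula,
\[
\frac{|F|}{|E|}\le\frac{|\{\xi\in\BB:\nabla g^*(\xi)\in\pi(F)\}|}{|\BB|}\le\frac{|\nabla\Psi(F)|}{|\BB|}\le\frac1{|\BB|}\int_F\det D^2\Psi .
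\]
Since $F$ is arbitrary, the lemma follows.
\end{proof}

\subsubsection{The boundary layer}

Fix $h_*\in(0,\frac14]$ so that $\dd$ is $C^2$ on $\{|\dd|\le8h_*\}$, and put $\nn=-\nabla\dd$ there. Test functions of the following type are familiar from the steady theory, see \cite{FSW}.

\begin{lem}\label{Llayer}
For $0<h\le4h_*$,
\[
\int_{Q\cap\{\dd<h\}}\big(\ro(\uu\cdot\nn)^2+P\big)\lesssim N\big(h+\beta h^{1/2}\big).
\]
\end{lem}

\begin{proof}
Let $\chi$ be a smooth function equal to $1$ on $[0,4h_*]$ and to $0$ on $[8h_*,\infty)$. The field $\bphi=\min\{\dd/h,1\}\chi(\dd)\nabla\dd$ is bounded, independent of time, and zero on $\partial\Omega$. Its gradient is $h^{-1}1_{\{\dd<h\}}\nn\otimes\nn+O(1)$. Test the momentum equation by $\bphi$ and use \eqref{hyp}.
\end{proof}

\subsubsection{Proof of Proposition \ref{Pmain}}

\emph{Step 1: reduction to one layer.}
For $h\in\{2^{-i}h_*:i\ge0\}$ put $\alpha(h)=(h+\beta h^{1/2})^{1/2}\le1$. Let $h_0$ be the largest such $h$ with $\alpha(h)^2\le1/\Lambda$. By Lemma~\ref{Llayer}, the part of $\cF$ in $\{\dd\le h_0\}$ satisfies the asserted bound.

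The rest of $\Omega$ consists of the core $\{\dd>h_*\}$, where we set $\alpha=1$, and of the layers $\{h<\dd\le2h\}$ with $h_0\le h<h_*$, where we set $\alpha=\alpha(h)$. Since $\alpha(h)^2\le2h^{1/2}$, the number of these regions is $\lesssim\ln(2\Lambda)$. Since $\alpha(2h)^2\le2\alpha(h)^2$, in each of them
\begin{equation}\label{al}
\alpha^{-2}\le2\Lambda .
\end{equation}
It suffices to prove $P_0|\cF|\lesssim N/\Lambda$ when $\cF$ lies in one region. By monotone convergence we may also assume $|\uu|\le u_0$ on $\cF$, as long as the constant does not depend on $u_0$.

\emph{Step 2: the parameters.}
With a small constant $c_0\le1$, depending only on $\Omega$ and $L$, set
\[
v=c_0\alpha^2\min\{\Lambda^{-1},\ \alpha\beta^{-3}\Lambda^{-7/2}\},\qquad \ms(v)=\min\{1,Zv^{1/3}\},
\]
\[
U^2=\frac N{\ms(v)},\qquad \phi=\frac yv,\qquad r_0=\Big(\frac v\alpha\Big)^{1/3}.
\]
Then $v\le\ms(v)\le1$ and $U\ge1$. If the first entry gives the minimum in $v$, then $\alpha^2\ms(v)/v\lesssim\Lambda$. If the second does, then $\alpha^2\ms(v)/v$ is $\lesssim Z\beta^2\Lambda^{7/3}$, and by \eqref{al} it is also $\lesssim\Lambda^4$. Using \eqref{R} for the first inequality and the definition of $v$ for the second, we get
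\begin{equation}\label{par}
\Lambda^4\alpha^2\,\frac{\ms(v)}v\lesssim R,\qquad \beta^4\Lambda^3\alpha^{-2}v\le1 .
\end{equation}
In a layer we have $\min\{\alpha^2,\alpha^4\beta^{-2}\}\lesssim h\le\alpha^2$. By \eqref{al},
\[
(\alpha r_0)^3=\alpha^2v\lesssim c_0\min\{\alpha^6,\alpha^{12}\beta^{-6}\}\lesssim c_0h^3 .
\]
Hence, with constants independent of $c_0$,
\begin{equation}\label{fit}
\alpha r_0\lesssim c_0^{1/3}h,\qquad r_0\lesssim c_0^{1/3}h^{1/2}\le c_0^{1/3}\alpha .
\end{equation}
In the core, $r_0\le c_0^{1/3}$.

Suppose first that $y\ge v$. Conservation of mass and H\"older's inequality give
\[
\lambda|\cF|\le\int_\cF\ro\lesssim\ms(y)\le\frac yv\,\ms(v).
\]
By \eqref{par} and \eqref{al}, $P_0|\cF|\lesssim N\ms(v)/(Rv)\lesssim N\Lambda^{-4}\alpha^{-2}\lesssim N/\Lambda$, as required. From now on $\phi<1$.

\emph{Step 3: the covering.}
For $z=(t,x)$ with $x$ in the chosen region, define the matrix and the cells
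\[
\MM_z=\diag\big(U^{-1},\ \II-(1-\alpha)\nn(x)\otimes\nn(x)\big),\qquad \cC(z,r)=z+r\MM_z\BB .
\]
In the core the spatial block is $\II$. We fix $c_0$ so small that $\cC(z,2r_0)$ is shorter in time than $L$ and lies over $\Omega$. In a layer we also require that it lie over $\{h/2<\dd<3h\}$. This is possible by \eqref{fit}, because $\dd$ varies by at most $2\alpha r_0+Cr_0^2$ from the centre of the cell.

Extend $\cF$ periodically in time. Since $|\cC(z,r)|=|\BB|\alpha r^4/U$ and $|\cF\cap\cC(z,r)|\le2ry/U$, the proportion of $\cF$ in $\cC(z,r)$ is less than $\phi$ for $r\ge r_0$. At a density point $z$ of $\cF$ this proportion tends to $1$ as $r\to0$. So there is a largest $r(z)\in(0,r_0)$ at which it equals $\phi$, and it is less than $\phi$ for all larger $r$.

Vitali's selection gives cells $\cC_j=\cC(z_j,2r_j)$, with $r_j=r(z_j)$, which are disjoint in $Q$ and have the following property: every $\cC(z,2r(z))$ meets some $\cC_j$ with $r(z)\le2r_j$. For such a pair in a layer, $|\nn(x)-\nn(x_j)|\lesssim r_0\lesssim\alpha$. Hence $\|\MM_{z_j}^{-1}\MM_z\|\lesssim1$, which is trivially true in the core. Thus, modulo the period, $z\in\cC(z_j,c_1r_j)$ with a fixed $c_1>1$. The maximality of $r_j$ gives
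\begin{equation}\label{cov}
|\cF|\lesssim\phi\sum_j|\cC_j| .
\end{equation}

Let $I_j\subset S^1$ be the time projection of $\cC_j$. We have $|\cC_j|=16\phi^{-1}|\cF\cap\cC(z_j,r_j)|$, and the cells are disjoint. Therefore, for every arc $I\subset S^1$,
\begin{equation}\label{carl}
\sum_{I_j\subset I}|\cC_j|\le16\,v|I| .
\end{equation}
The time slices of $\bigcup\cC_j$ have measure $\lesssim n(t):=\sum_j|\cC_j||I_j|^{-1}1_{I_j}(t)$. Applying \eqref{carl} to the tripled arcs and then to $S^1$, we find
\[
\int_{S^1}n^2\le2\sum_j\frac{|\cC_j|}{|I_j|}\sum_{\substack{|I_i|\le|I_j|\\ I_i\cap I_j\ne\emptyset}}|\cC_i|\lesssim v\sum_j|\cC_j|\lesssim v^2 .
\]
Hence $\int_{\bigcup\cC_j}\ro\lesssim\int_{S^1}\|\ro\|_{L^{3/2}}\,n^{1/3}\lesssim Zv^{1/3}$. Together with the bound on the total mass, this shows
\begin{equation}\label{mass}
U^2\int_{\bigcup\cC_j}(1+\ro)\lesssim U^2\ms(v)=N .
\end{equation}

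\emph{Step 4: the estimate in one cell.}
Fix $j$, and write $\MM=\MM_{z_j}$, $r=r_j$ and $\zeta=\MM^{-1}(z-z_j)/r$. Put
\[
k=2\Lambda\max\{P_0/\lambda,u_0^2\},\qquad\KK_0=\diag(k,\Lambda\II).
\]
The image of $\cF\cap\cC(z_j,r)$ in the variable $\zeta$ is a subset of $\BB$ of measure $\phi|\BB|$. Apply Lemma~\ref{Lconv} to this set with $\KK=\MM\KK_0\MM$, and normalize $\Psi(0)=0$. Take $\chi\in C_c^\infty(2\BB)$ with $0\le\chi\le1$ and $\chi=1$ on $\BB$, and define $w(z)=r^2(\chi\Psi)(\zeta)$. Then $w\in C^{1,1}$ is supported in $\cC_j$, and
\[
D^2_{t,x}w=\chi\HH+\MM^{-1}O(1)\MM^{-1},\qquad \HH:=\MM^{-1}D^2\Psi\,\MM^{-1},\qquad0\le\HH\le\KK_0 .
\]
Moreover $|\nabla w|\lesssim r/\alpha\lesssim1$ and $|\partial_tw|\lesssim U$.

The spatial Hessian satisfies $|\nabla^2w|\lesssim\Lambda$ by \eqref{al}. Since $\Psi$ is convex and $\int_{2\BB}\Delta\Psi\lesssim1$, it also satisfies $\int|\nabla^2w|\lesssim\alpha^{-2}|\cC_j|$. Thus
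\begin{equation}\label{L4}
\|\nabla^2w\|_{L^4}\lesssim\big(\Lambda^3\alpha^{-2}|\cC_j|\big)^{1/4}.
\end{equation}
None of these constants depends on $k$.

Test the two equations \eqref{sys} by $\partial_tw$ and $\nabla w$, and add the results. With the non-negative tensor
\[
\AAA=\ro\,(1,\uu)\otimes(1,\uu)+P\diag(0,\II),
\]
we obtain
\begin{equation}\label{id}
\int\AAA:D^2_{t,x}w=\int\big(\TT:\nabla^2w-\ro\ff\cdot\nabla w+\delta\dv\uu\,\partial_tw\big).
\end{equation}

We claim that
\begin{equation}\label{gain}
\AAA:\HH\gtrsim P_0\Lambda\qquad\text{a.e. in }\cF\cap\cC(z_j,r).
\end{equation}
On this set $\AAA\ge\AAA_0:=\lambda(1,\uu)\otimes(1,\uu)+P_0\diag(0,\II)$, and $\det\AAA_0=\lambda P_0^3$. In the first alternative of Lemma~\ref{Lconv} we have $\det\HH\ge U^2/(\alpha^2\phi)$. The inequality between the arithmetic and geometric means and \eqref{par} then give
\[
\AAA_0:\HH\ge4\Big(\frac{\lambda P_0^3U^2}{\alpha^2\phi}\Big)^{1/4}=4P_0\Big(\frac{Rv}{\alpha^2\ms(v)}\Big)^{1/4}\gtrsim P_0\Lambda .
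\]
In the second alternative there is $\xi\ne0$ with $\HH\xi=\KK_0\xi=:\omega=(\omega_0,\omega')$. Since $\HH\ge0$, we have $\HH\ge\omega\otimes\omega/(\xi\cdot\omega)$. Therefore
\[
\AAA_0:\HH\ge\frac{\lambda(\omega_0+\uu\cdot\omega')^2+P_0|\omega'|^2}{\omega_0^2/k+|\omega'|^2/\Lambda}\ge\frac{P_0\Lambda}2 .
\]
The last step uses $\omega_0^2\le2(\omega_0+\uu\cdot\omega')^2+2u_0^2|\omega'|^2$ and the choice of $k$. This proves \eqref{gain}.

Elsewhere in $\cC_j$ we only use $\AAA:\HH\ge0$. Because $\AAA\ge0$, the remaining part of $D^2_{t,x}w$ contributes at most a constant times
\[
\AAA:\MM^{-2}\lesssim\ro U^2+\ro|\uu|^2+P+\alpha^{-2}\big(\ro(\uu\cdot\nn)^2+P\big).
\]
Here we have replaced $\nn(x_j)$ by $\nn(x)$, at the cost $\alpha^{-2}r_0^2\ro|\uu|^2\lesssim\ro|\uu|^2$. In the core the last term is omitted. Now \eqref{L4}--\eqref{gain} yield
\begin{multline*}
P_0\Lambda\phi|\cC_j|\lesssim\int_{\cC_j}\Big(U^2(1+\ro)+\ro|\uu|^2+P+|\nabla\uu|^2+\alpha^{-2}\big(\ro(\uu\cdot\nn)^2+P\big)\Big)\\
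+\|\TT\|_{L^{4/3}(\cC_j)}\big(\Lambda^3\alpha^{-2}|\cC_j|\big)^{1/4}.
\end{multline*}

\emph{Step 5: summation.}
The cells are disjoint. The sum of the integrals is $\lesssim N$ by \eqref{mass}, \eqref{hyp} and Lemma~\ref{Llayer} with $3h$ in place of $h$. By H\"older's inequality, \eqref{carl} and \eqref{par}, the sum of the last terms is $\lesssim\beta N(\Lambda^3\alpha^{-2}v)^{1/4}\le N$. With \eqref{cov} we conclude that $P_0\Lambda|\cF|\lesssim N$. \qed

\subsubsection{Integrability of the density}

Fix $\Gamma\ge2\gamma$ and put $\Pi(\ro)=\ro^\gamma+\delta(\ro^\Gamma+\ro^2)$.

\begin{prop}\label{Pdens}
Let $\gamma>\frac{21}{16}$. In addition to \eqref{sys}--\eqref{Z}, assume $P\ge\Pi(\ro)$ and $\esssup_t\int_\Omega\Pi(\ro)\lesssim N$. Then
\begin{gather}
\int_Q\Pi(\ro)\ro^{1/9}\lesssim N,\label{d1}\\
Z\lesssim N^{16/27}+\big(N\beta^{3/8}\big)^{16/21},\label{d2}\\
\|\ro\|_{L^{4q/5}(L^q)}\le C(N,q)\qquad\text{for }\tfrac32\le q<\gamma+\tfrac3{16}.\label{d3}
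\end{gather}
In particular, $\int_Q\Pi(\ro)\le\varepsilon N+C(\varepsilon)$ for every $\varepsilon>0$.
\end{prop}

\begin{proof}
After multiplying $N$ by a constant we may assume $\int_\Omega\Pi(\ro(t))\le N$. Let $\lambda$ run through $1,2,4,\dots$, and put $e_\lambda(t)=|\{\ro(t)>\lambda\}|$.

Apply Proposition~\ref{Pmain} with $\cF=\{\ro>\lambda\}$, $P_0=\Pi(\lambda)$, $y=N/P_0$ and $\Lambda=\lambda^{1/8}$. It gives
\[
\Pi(\lambda)\int_{S^1}e_\lambda\lesssim N\lambda^{-1/8}\ln(2\lambda).
\]
Since $\Pi(2\lambda)\le2^\Gamma\Pi(\lambda)$, summation over $\lambda$ yields \eqref{d1}. The last assertion of the proposition follows by splitting $Q$ at a large value of $\ro$.

Next put
\[
\xi(t)=\lambda^\gamma e_\lambda(t)/N\le1,\qquad\tau_*=\lambda^{-1/4}+(Z\beta^2/\lambda)^{3/16}.
\]
For $\tau_*\le\tau\le1$ we apply Proposition~\ref{Pmain} with
\[
\cF=\{\ro>\lambda,\ \xi(t)\le\tau\},\qquad P_0=\lambda^\gamma,\qquad y=\tau N\lambda^{-\gamma},\qquad\Lambda=\tau^{-1/5}\tau_*^{-4/5}\in[1,\lambda^{1/4}].
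\]
Here $R=\lambda/\tau$. Condition \eqref{R} holds because $\Lambda^5\le\lambda/\tau$ and
\[
Z\beta^2\Lambda^{19/3}\le\lambda\tau_*^{4/15}\tau^{-19/15}\le\lambda/\tau .
\]
We obtain $\int_{\{\xi\le\tau\}}\xi\lesssim\tau^{1/5}\tau_*^{4/5}\ln(2\lambda)$, and hence
\[
\int_{\{\tau/2<\xi\le\tau\}}\xi^{4/5}\lesssim\tau_*^{4/5}\ln(2\lambda).
\]
The number of dyadic $\tau$ in $[\tau_*,1]$ is $\lesssim\ln(2\lambda)$. Therefore
\[
\int_{S^1}\xi^{4/5}\lesssim\tau_*^{4/5}\ln^2(2\lambda),
\]
which is trivially true also when $\tau_*>1$.

For every dyadic $\lambda_0\ge1$ we have $\int_\Omega\ro^q\lesssim\lambda_0^{q-1}+\sum_{\lambda\ge\lambda_0}\lambda^qe_\lambda$. By subadditivity of the power $4/5$,
\[
\int_{S^1}\Big(\int_\Omega\ro^q\Big)^{4/5}\lesssim\lambda_0^{4(q-1)/5}+\sum_{\lambda\ge\lambda_0}\Big(N\lambda^{q-\gamma-\frac14}+N(Z\beta^2)^{\frac3{16}}\lambda^{q-\gamma-\frac3{16}}\Big)^{4/5}\ln^2(2\lambda).
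\]
The series converges for $q<\gamma+\frac3{16}$. For $q=\frac32$, which is admissible since $\gamma>\frac{21}{16}$, we get
\[
Z^{3/2}\lesssim\lambda_0^{1/2}+N\lambda_0^{-1/16}+N\beta^{3/8}Z^{3/16}.
\]
Choosing $\lambda_0$ comparable to $N^{16/9}$ gives \eqref{d2}. Then \eqref{d3} follows with $\lambda_0=1$.
\end{proof}

\section{Approximation}

\subsection{Approximation scheme}

We start from the last level of the scheme of \cite{FMNP,AP}. Fix large exponents $\Gamma\ge2\gamma$ and $B>4$, and put
\begin{gather*}
p_\delta=p+\delta(\ro^\Gamma+\ro^2),\qquad\kappa_\delta=\kappa(\te)+\delta\te^B+\delta\te^{-1},\\
E_\delta(t)=\int_\Omega\Big(\frac{\delta+\ro}2|\uu|^2+\delta\te+\ro e+\frac{\delta\ro^\Gamma}{\Gamma-1}+\delta\ro^2\Big),\qquad
\mathcal S_\delta(t)=\int_\Omega(\delta\ln\te+\ro s).
\end{gather*}

\begin{prop}[{\cite[Sections 3 and 4.1--4.4]{AP}, \cite{FMNP}}]\label{Papp}
Assume \eqref{rad} or \eqref{norad}. For $M_0>0$ and $0<\delta\le1$ there are $\ro\ge0$, $\uu$ and $\te>0$ with $\int_\Omega\ro(t)=M_0$,
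\[
E_\delta\in L^\infty(S^1),\qquad\uu\in L^2(W^{1,2}_0),\qquad\te^{3/2},\ \te^{B/2},\ \ln\te\in L^2(W^{1,2}),
\]
which satisfy \eqref{ren} and the following relations, all integrands being integrable. In $\mathcal D'(Q)$,
\begin{equation}\label{momd}
\partial_t\big((\delta+\ro)\uu\big)+\dv(\ro\uu\otimes\uu)+\nabla p_\delta=\dv\SSS+\ro\ff .
\end{equation}
For $0\le\psi\in C^\infty(\ov Q)$,
\begin{multline}\label{entd}
\int_Q\Big((\delta\ln\te+\ro s)\partial_t\psi+\ro s\uu\cdot\nabla\psi-\frac{\kappa_\delta\nabla\te}\te\cdot\nabla\psi\Big)\\
+\int_Q\Big(\frac{\SSS:\nabla\uu}\te+\frac{\kappa_\delta|\nabla\te|^2}{\te^2}+\frac\delta{\te^2}\Big)\psi\le\int_\Sigma\frac{d(\te-\Theta_0)}\te\psi .
\end{multline}
In $\mathcal D'(S^1)$,
\begin{equation}\label{ened}
E_\delta'=\int_\Omega\Big(\ro\ff\cdot\uu+\frac\delta\te\Big)-\int_{\partial\Omega}d(\te-\Theta_0).
\end{equation}
\end{prop}

This construction is taken over from the cited papers and is not repeated here. They impose a lower bound on $\gamma$ from the outset, but use it only in the limit $\delta\to0$. For fixed $\delta$, all the integrability of the density comes from $\delta\ro^\Gamma$, and $\ro^\gamma$ enters in three ways:
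\begin{itemize}
\item through the sign of $\partial_\ro p=\gamma\ro^{\gamma-1}+\te$;
\item in the term $\ro^{\gamma-1}\nabla\ro\cdot\nabla\te/\te^2$ produced by the artificial diffusion, which is absorbed by means of $\ro^{2\gamma-2}\le1+\ro^{\Gamma-2}$;
\item as an increasing convex part of the pressure and of the energy, dominated by $1+\ro^\Gamma$.
\end{itemize}
Each of these requires only $1<\gamma\le\Gamma/2$.

\subsection{Energy estimates}

Let $(\ro,\uu,\te)$ be given by Proposition~\ref{Papp}, and let $Z$ be as in \eqref{Z}. It is finite because $\ro\in L^\infty(L^\Gamma)$. Put
\[
W=1+\int_Q\ro|\uu|,\qquad D=\begin{cases}W^{3/4}&\text{in the case \eqref{rad}},\\1&\text{in the case \eqref{norad}}.\end{cases}
\]
Taking $\psi=1$ in \eqref{entd} and using Korn's inequality, we obtain
\begin{multline*}
\mathcal D:=\int_Q\big(|\nabla\uu|^2+|\nabla\te^{3/2}|^2+|\nabla\ln\te|^2\big)\\
+\delta\int_Q\big(|\nabla\te^{B/2}|^2+|\nabla\te^{-1/2}|^2+\te^{-2}\big)+\int_\Sigma\te^{-1}\lesssim\int_\Sigma d .
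\end{multline*}
Integration of \eqref{ened} over the period gives
\[
\int_\Sigma d\,\te\lesssim\int_\Sigma d\,\Theta_0+W+\Big(\int_\Sigma d\Big)^{1/2}.
\]
In the case \eqref{rad}, Young's inequality turns this into $\int_\Sigma\te^4\lesssim W$. In both cases, therefore,
\begin{equation}\label{e1}
\int_\Sigma d(\te+\Theta_0)\lesssim W,\qquad\mathcal D+\int_\Sigma d\lesssim D .
\end{equation}
By \eqref{entd}, $\mathcal S_\delta'\ge-\int_{\partial\Omega}d$. Together with \eqref{ened} and periodicity, this gives
\begin{equation}\label{e2}
\osc_{S^1}E_\delta\lesssim W,\qquad\osc_{S^1}\mathcal S_\delta\lesssim D .
\end{equation}
Finally, $\|\ro\|_{L^{6/5}}^2\le M_0\|\ro\|_{L^{3/2}}$ and $\|\uu\|^2_{L^2(L^6)}\lesssim D$, so
\begin{equation}\label{e3}
W^2\lesssim ZD .
\end{equation}

We shall also use two elementary facts. One is $|\nabla\te|\lesssim|\nabla\te^{3/2}|+|\nabla\ln\te|$. The other is $\int_{\Omega\cap\{\dd<h\}}g^2\lesssim h\|g\|^2_{W^{1,2}}$. With H\"older's inequality they imply
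\begin{equation}\label{e4}
\|\SSS\|_{L^{4/3}(Q)}+h^{-1/2}\int_{Q\cap\{\dd<h\}}|\SSS|\lesssim\big(D^{1/2}+\|\te\|_{L^\infty(L^4)}\big)D^{1/2}.
\end{equation}

\begin{prop}\label{Punif}
Let $\gamma>\frac{21}{16}$ and $\frac32\le q<\gamma+\frac3{16}$. Uniformly in $\delta$,
\[
\|E_\delta\|_{L^\infty(S^1)}+\mathcal D+\int_\Sigma d(\te+\Theta_0)+\int_Q\Pi(\ro)\ro^{1/9}+\|\ro\|_{L^{4q/5}(L^q)}\lesssim1 .
\]
\end{prop}

\subsection{A-priori bounds in the case of radiation on the boundary}

We prove Proposition~\ref{Punif} under \eqref{rad}. Put $N=1+\|E_\delta\|_{L^\infty(S^1)}$. By the Cauchy--Schwarz inequality $W\lesssim N^{1/2}$, so $D\lesssim N^{3/8}$. The right-hand side of \eqref{e4} is then $\lesssim N^{7/16}\le N^{1/2}$. Hence Proposition~\ref{Pdens} applies with
\[
P=p_\delta,\qquad\TT=\SSS,\qquad\beta=N^{-1/2}.
\]
Estimate \eqref{d2} becomes
\begin{equation}\label{r1}
Z\lesssim N^{16/27}+N^{13/21}\lesssim N^{13/21}.
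\end{equation}

It remains to bound $N$ by $Z$. From \eqref{e1} and Poincar\'e's inequality, $\|\te^{3/2}\|^2_{L^2(W^{1,2})}\lesssim D$. By Chebyshev's inequality there is a set of times $t_0$ of positive measure at which
\[
\|\uu\|^2_{W^{1,2}}+\|\te\|_{L^9}^3\lesssim D,\qquad\|\ro\|_{L^{3/2}}\lesssim Z,\qquad\int_\Omega\Pi(\ro)\lesssim\int_Q\Pi(\ro).
\]
At such a time,
\[
\int_\Omega(\delta+\ro)|\uu|^2\lesssim ZD,\qquad\int_\Omega(\delta+\ro)\te\lesssim ZD^{1/3},\qquad\int_\Omega\te^4\lesssim D^{4/3}=W .
\]
By \eqref{e3}, $W\lesssim ZD$. Hence \eqref{e2} gives $N\lesssim\int_Q\Pi(\ro)+ZD$. The integral is absorbed by the last assertion of Proposition~\ref{Pdens}. Moreover, \eqref{e3} reads $W^{5/4}\lesssim Z$, so $D\lesssim Z^{3/5}$. With \eqref{r1} we arrive at
\[
N\lesssim Z^{8/5}\lesssim N^{104/105}.
\]
Thus $N\lesssim1$, and Proposition~\ref{Punif} follows from \eqref{e1}, \eqref{d1} and \eqref{d3}. \qed

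\section{Limit passage}

We now denote the approximate solutions by $(\ro_\delta,\uu_\delta,\te_\delta)$, put $\mm_\delta=\ro_\delta\uu_\delta$, and let $\delta\to0$ along a subsequence. A bar denotes a weak limit. The argument follows \cite{Li} and \cite[Section~3.7]{FN}. We give the details because the usual assumptions on $\gamma$ are not available.

\subsection{Weak limits}

Fix $q\in(\frac32,\gamma+\frac3{16})$. By Proposition~\ref{Punif} and Poincar\'e's inequality, $\te_\delta$, $\te_\delta^{3/2}$ and $\ln\te_\delta$ are bounded in $L^2(W^{1,2})$. For the logarithm we use Jensen's inequality and the bound on $\int_\Sigma(\te_\delta+\te_\delta^{-1})$. Hence $\te_\delta$ is bounded in $L^\infty(L^4)\cap L^3(L^9)\subset L^{17/3}(Q)$. It is also bounded in $L^{13/3}(\Sigma)$, because
\[
\int_\Sigma\te_\delta^{13/3}\lesssim\int_Q\big(\te_\delta^{13/3}+\te_\delta^{17/6}|\nabla\te_\delta^{3/2}|\big).
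\]
Writing $\mm_\delta=\sqrt{\ro_\delta}\cdot\sqrt{\ro_\delta}\uu_\delta$, we see that
\begin{equation}\label{mbound}
\mm_\delta\ \text{ is bounded in }L^{12/5}\big(L^{2q/(q+1)}\big),\qquad\frac{2q}{q+1}>\frac65 .
\end{equation}
This bound replaces the hypothesis $\gamma>\frac32$. It shows that $\ro_\delta|\uu_\delta|^2$ and $\mm_\delta\ln\te_\delta$ are bounded in $L^r(Q)$ for some $r>1$. The same holds for $\ro_\delta^\gamma$ by Proposition~\ref{Punif}. By H\"older's inequality and $\gamma>\frac65$, it holds as well for
\[
\ro_\delta\te_\delta,\quad\te_\delta^4,\quad\SSS_\delta,\quad\ro_\delta s_\delta,\quad\ro_\delta s_\delta\uu_\delta,\quad\qq_\delta/\te_\delta .
\]

The artificial terms vanish in the limit. First, $\delta\uu_\delta\to0$ in $L^\infty(L^2)$, and each of
\[
\delta|\uu_\delta|^2,\quad\delta\te_\delta,\quad\delta\ln\te_\delta,\quad\delta/\te_\delta,\quad\delta(\ro_\delta^\Gamma+\ro_\delta^2)
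\]
tends to zero in $L^1(Q)$ by Proposition~\ref{Punif}. Next, for every $\varepsilon>0$,
\[
\|\te^{B/2}\|_{L^2}\le\varepsilon\|\nabla\te^{B/2}\|_{L^2}+C(\varepsilon)\|\te\|_{L^4}^{B/2},
\]
so $\delta\te_\delta^B\to0$ in $L^1(Q)$. The bound on $\mathcal D$ and the Cauchy--Schwarz inequality then give $\delta(\te_\delta^{B-1}+\te_\delta^{-2})\nabla\te_\delta\to0$ in $L^1(Q)$.

Let $(\ro,\uu,\te)$ be the weak limit of the sequence. Products are handled by a variant of \cite[Lemma~5.1]{Li}.

\begin{lem}\label{Lprod}
Let $g_\delta\weak g$ in $L^{p_1}(L^{r_1})$ and $h_\delta\weak h$ in $L^{p_2}(L^{r_2})$, with finite exponents such that $\frac1{p_1}+\frac1{p_2}<1$ and $\frac1{r_1}+\frac1{r_2}<1$. Suppose that $\int_\Omega g_\delta\varphi$ is bounded in $BV(S^1)$ for each $\varphi\in C_c^\infty(\Omega)$, and that $h_\delta$ is bounded in $L^1(W^{1/2,6/5})$. Then $g_\delta h_\delta\weak gh$ in $L^1(Q)$.
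\end{lem}

\begin{proof}
Let $j_\varepsilon$ be an even mollifier in $x$, and let $\psi=\psi_1(t)\psi_2(x)\in C_c^\infty(Q)$. As $\varepsilon\to0$, we have $\psi(h_\delta-j_\varepsilon*h_\delta)\to0$ in $L^1(Q)$, uniformly in $\delta$. By interpolation the same is true in $L^{p_1'}(L^{r_1'})$. For fixed $\varepsilon$, the sequence $j_\varepsilon*(\psi g_\delta)$ converges strongly in $L^{p_2'}(L^{r_2'})$, by Helly's theorem and its smoothness in $x$. Hence $\int\psi g_\delta h_\delta\to\int\psi gh$. The products are equi-integrable, which gives weak convergence in $L^1(Q)$.
\end{proof}

Apply the lemma to the pairs $(\ro_\delta,\uu_\delta)$ and $(\mm_\delta+\delta\uu_\delta,\uu_\delta)$, using \eqref{mbound} for the second. We obtain
\begin{equation}\label{conv}
\mm_\delta\weak\ro\uu,\qquad\ro_\delta\uu_\delta\otimes\uu_\delta\weak\ro\uu\otimes\uu\qquad\text{in }L^1(Q).
\end{equation}

\subsection{Strong convergence of temperature}

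Let $(X,Y)$ be random variables distributed according to the Young measure of $(\ro_\delta,\te_\delta)$ at a point $(t,x)$. Almost everywhere $0<Y<\infty$, by the bound on $\ln\te_\delta$. Lemma~\ref{Lprod} applies to $b(\ro_\delta)$ and $H(\te_\delta)$, for $b'$ compactly supported and $H$ bounded and Lipschitz. Hence $X$ and $Y$ are independent.

The difference of the two sides of \eqref{entd} is a non-negative measure of bounded mass. So the lemma also applies to $\delta\ln\te_\delta+\ro_\delta s_\delta$ and $H(\te_\delta)$. Take $H(z)=z/(1+z)$. By independence, the result is
\[
c_v\,\ro\Cov\big(\ln Y,H(Y)\big)+\frac{4a}3\Cov\big(Y^3,H(Y)\big)=0 .
\]
Both covariances are non-negative, and the second vanishes only if $Y$ is constant. Thus $\te_\delta\to\te>0$ almost everywhere, and strongly in $L^r(Q)$ for $r<\frac{17}3$.

The inequality $\|g\|^2_{L^2(\partial\Omega)}\lesssim\|g\|_{L^2}\|g\|_{W^{1,2}}$ and the bound in $L^{13/3}(\Sigma)$ give $\te_\delta\to\te$ in $L^4(\Sigma)$. In particular, \eqref{mom} holds with $\ov p=\ov{\ro^\gamma}+\ro\te+\frac a3\te^4$ in place of $p$.

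\subsection{Effective viscous flux identity}

Let $T$ be smooth and concave, with $T(z)=z$ for $z\le1$ and $T(z)=2$ for $z\ge3$. Put $T_k(z)=kT(z/k)$. Extend $\ro_\delta$ and $\uu_\delta$ by zero, and write $b_\delta=T_k(\ro_\delta)$. By \eqref{ren},
\[
\partial_tb_\delta+\dv(b_\delta\uu_\delta)=g_\delta:=\big(T_k(\ro_\delta)-\ro_\delta T_k'(\ro_\delta)\big)\dv\uu_\delta\qquad\text{in }\mathcal D'(S^1\times\R^3).
\]
Let $\ov{T_k}$ and $\ov{g_k}$ be the weak limits of $b_\delta$ and $g_\delta$. Lemma~\ref{Lprod} gives
\begin{equation}\label{Tk}
\partial_t\ov{T_k}+\dv(\ov{T_k}\uu)=\ov{g_k}.
\end{equation}

Put $\cR=\nabla\otimes\nabla\Delta^{-1}$ and $\boldsymbol\Phi_\delta=\nabla\Delta^{-1}b_\delta$. This field is bounded in $L^\infty(W^{1,r})$ for all $r<\infty$. Its time derivative $-\cR[b_\delta\uu_\delta]+\nabla\Delta^{-1}g_\delta$ is bounded in $L^2(L^6)$. Hence $\boldsymbol\Phi_\delta$ converges uniformly on $Q$ to $\boldsymbol\Phi=\nabla\Delta^{-1}\ov{T_k}$.

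Let $\psi\in C_c^\infty(Q)$. By the bounds of Section~4.1, $\psi\boldsymbol\Phi_\delta$ is admissible in \eqref{momd}, and $\psi\boldsymbol\Phi$ is admissible in the limit equation. The first test gives
\begin{equation}\label{evf0}
\int_Q\psi\big(p_\delta b_\delta-\SSS_\delta:\cR[b_\delta]\big)=\int_Q\psi\,\mm_\delta\cdot\big(\cR[b_\delta\uu_\delta]-\cR[b_\delta]\uu_\delta-\nabla\Delta^{-1}g_\delta\big)+\ell_\delta .
\end{equation}
Here $\ell_\delta$ consists of $-\delta\int_Q\psi\uu_\delta\cdot\partial_t\boldsymbol\Phi_\delta$, which tends to zero, and of terms in which $\boldsymbol\Phi_\delta$ is not differentiated. The latter converge to their counterparts in the second test.

We use the following case of the Coifman--Meyer estimate \cite[Section~10.17]{FN}:
\begin{equation}\label{CM}
\|\cR_{ij}[wV]-w\cR_{ij}[V]\|_{W^{1/2,6/5}(\R^3)}\lesssim\|w\|_{W^{1,2}(\R^3)}\|V\|_{L^2(\R^3)} .
\end{equation}
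It shows that the bracket on the right of \eqref{evf0} is bounded in $L^2(W^{1/2,6/5})$. The bracket is also bounded in $L^2(L^r)$ for every $r<6$. By Lemma~\ref{Lprod}, applied to $(b_\delta,\uu_\delta)$ and $(\cR[b_\delta],\uu_\delta)$, it converges weakly to the same expression formed from the limits. Another application of the lemma, with \eqref{mbound}, lets us pass to the limit in its product with $\mm_\delta$.

For the viscous term put $\nu_0=\frac43\mu+\eta$ and $\mathbb D_\delta=\nabla\uu_\delta+\nabla^T\uu_\delta$. Then
\begin{gather*}
\int_Q\psi\,\SSS_\delta:\cR[b_\delta]=\int_Qb_\delta\big(\psi\nu_0(\te_\delta)\dv\uu_\delta+\omega_\delta\big),\\
\omega_\delta=\cR:[\psi\mu(\te_\delta)\mathbb D_\delta]-\psi\mu(\te_\delta)\,\cR:[\mathbb D_\delta].
\end{gather*}
The sequence $\omega_\delta$ is bounded in $L^{4/3}(Q)$ and, by \eqref{CM}, in $L^1(W^{1/2,6/5})$. Since $\te_\delta$ converges strongly, its weak limit is the same expression formed from $\te$ and $\uu$. Lemma~\ref{Lprod} therefore applies to $b_\delta\omega_\delta$. Subtracting the two tests, we obtain almost everywhere
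\begin{equation}\label{evf}
\nu_0(\te)\big(\ov{T_k(\ro)\dv\uu}-\ov{T_k}\dv\uu\big)=\Cov\big(X^\gamma,T_k(X)\big)+\te\Cov\big(X,T_k(X)\big).
\end{equation}

\subsection{Oscillations of the density and limit renormalized continuity equation}

Following \cite{LZ}, we express Feireisl's bound on the oscillations through the variance of the Young measure. In our case $\nu_0(\te)$ is unbounded. We compensate for this by the last term of \eqref{evf}, which comes from the pressure $\ro\te$.

Let $G\in L^1(Q)$ be the density of the absolutely continuous part of the weak-$*$ limit of $|\dv\uu_\delta|^2$. If $F_\delta$ is bounded in $L^\infty(Q)$, then
\begin{equation}\label{CS}
|\ov{F\dv\uu}|\le\big(G\,\ov{F^2}\big)^{1/2}\qquad\text{a.e.}
\end{equation}
To see this, pass to the limit in $\pm2F_\delta\dv\uu_\delta\le\varepsilon F_\delta^2+\varepsilon^{-1}|\dv\uu_\delta|^2$, take absolutely continuous parts, and minimize over rational $\varepsilon>0$.

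Let $X'$ be an independent copy of $X$, and put
\[
V_k=\Var T_k(X)=\tfrac12\EE|T_k(X)-T_k(X')|^2 .
\]
The function $T_k$ is non-decreasing and $1$-Lipschitz, and $|X^\gamma-X'^\gamma|\ge|X-X'|^\gamma$. So the right-hand side of \eqref{evf} is at least $V_k^{(\gamma+1)/2}+\te V_k$. By \eqref{CS} with $F_\delta=b_\delta-\ov{T_k}$,
\[
V_k^{(\gamma+1)/2}+\te V_k\lesssim(1+\te)(GV_k)^{1/2}.
\]
Where $V_k\ge1$, the left-hand side is at least $(1+\te)V_k$. With Fatou's lemma we conclude that
\begin{equation}\label{var}
V_k\lesssim1+G,\qquad\Var X\lesssim1+G\qquad\text{a.e., uniformly in }k .
\end{equation}

Let $b\in C^1[0,\infty)$ with $b'=0$ on $[M,\infty)$. Since $\ov{T_k}$ is bounded, \eqref{Tk} can be renormalized \cite{DL}:
\[
\partial_tb(\ov{T_k})+\dv\big(b(\ov{T_k})\uu\big)+\big(\ov{T_k}\,b'(\ov{T_k})-b(\ov{T_k})\big)\dv\uu=b'(\ov{T_k})\,\ov{g_k}.
\]
We have $0\le T_k(z)-zT_k'(z)\le T_k(z)1_{\{z\ge k\}}$, so \eqref{CS} gives
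\[
|\ov{g_k}|^2\le G\,\EE\big[T_k(X)^21_{\{X\ge k\}}\big].
\]
This tends to zero almost everywhere, because $\EE X^2<\infty$ by \eqref{var}. On $\{\ov{T_k}\le M\}$ it is at most $G(V_k+M^2)\le C(M)(1+G)^2$. By dominated convergence, $b'(\ov{T_k})\ov{g_k}\to0$ in $L^1(Q)$. Since $\ov{T_k}\to\ro$ almost everywhere, the limit pair $(\ro,\uu)$ satisfies \eqref{ren}. The case $b(z)=z$ follows from \eqref{conv}.

Let $\tilde T$ be continuous, zero near the origin and constant near infinity. Then $b(z)=-z\int_z^\infty\tilde T(\tau)\tau^{-2}\,\mathrm d\tau$ is admissible in \eqref{ren}, and $zb'-b=\tilde T$. Taking $\psi=1$ and approximating $T_k$ uniformly by such functions, we find
\[
\int_QT_k(\ro_\delta)\dv\uu_\delta=0=\int_QT_k(\ro)\dv\uu .
\]
Divide \eqref{evf} by $\nu_0(\te)$ and integrate. This gives
\[
\int_Q\frac{\te V_k}{\nu_0(\te)}\le\int_Q\big(T_k(\ro)-\ov{T_k}\big)\dv\uu .
\]
The difference $T_k(\ro)-\ov{T_k}$ tends to zero almost everywhere and is dominated by $\EE|X-\ro|\le(\Var X)^{1/2}\in L^2(Q)$. So the right-hand side tends to zero. By Fatou's lemma $\Var X=0$, that is, $\ro_\delta\to\ro$ almost everywhere along a subsequence.

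The remaining limits follow from the bounds of Section~4.1. The pressure, the internal energy and the entropy converge in $L^1(Q)$. Together with \eqref{conv} and the convergence of $\te_\delta$ in $L^4(\Sigma)$, this gives \eqref{mom} and \eqref{ene}.

In \eqref{entd}, each of the fluxes $\ro_\delta s_\delta\uu_\delta$ and $\qq_\delta/\te_\delta$ is an equi-integrable product of an almost everywhere convergent factor and a weakly convergent one. By Egorov's theorem it converges to the corresponding flux of the limit. The production term is weakly lower semicontinuous, being a non-negative quadratic form in $(\nabla\uu_\delta,\nabla\te_\delta)$ with coefficients converging almost everywhere. Fatou's lemma applies to $d\,\Theta_0/\te_\delta$ on $\Sigma$. Hence \eqref{entd} holds with $\delta=0$, which is \eqref{ent} by the Riesz representation theorem.

The mass and the bounds stated in Theorem~\ref{T1} pass to the limit. This proves Theorem~\ref{T1}. Theorem~\ref{T2} follows in the same way from the Appendix.

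\section*{Appendix -- a-priori bounds in the case without radiation on the boundary}

We prove Proposition~\ref{Punif} under \eqref{norad}. Now $D=1$, and $W\lesssim Z^{1/2}$ by \eqref{e3}. The temperature is only known to be of order $W$, so the radiation energy could be of order $Z^2$. This is too large for \eqref{d2}. We therefore remove the mean temperature from both the energy and the pressure. For the energy we use the Helmholtz function of \cite[Chapter~2]{FN}, with a reference temperature chosen from the solution.

Define $\Theta(t)$ and $g$ by
\[
\Theta(t)^{3/2}=\frac1{|\Omega|}\int_\Omega\te^{3/2},\qquad g=\te^{3/2}-\Theta^{3/2}.
\]
By \eqref{e1}, $\|g\|_{L^2(W^{1,2})}\lesssim1$. Pointwise,
\begin{equation}\label{a1}
|\te^4-\Theta^4|\lesssim\Theta^{5/2}|g|+|g|^{8/3},\qquad(\Theta^4-\te^4)^+\lesssim\Theta^{5/2}|g|,\qquad|\te-\Theta|\le|g|^{2/3}.
\end{equation}

\emph{The relative energy.}
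By Chebyshev's inequality we can choose a time $t_0$, outside the exceptional null set of \eqref{e2}, at which
\begin{gather*}
\|\uu\|_{W^{1,2}}+\|g\|_{W^{1,2}}+\|\nabla\ln\te\|_{L^2}+\int_{\partial\Omega}\te^{-1}\lesssim1,\qquad\int_{\partial\Omega}\te\lesssim W,\\
\|\ro\|_{L^{3/2}}\lesssim Z,\qquad\int_\Omega\Pi(\ro)\lesssim\int_Q\Pi(\ro).
\end{gather*}
Put $\Theta_1=\Theta(t_0)$. The last inequality in \eqref{a1}, used first on $\partial\Omega$ and then in $\Omega$, gives $\Theta_1\lesssim W$ and $\|\te(t_0)\|_{L^6}\lesssim W$. Poincar\'e's inequality gives $\|(\ln\te(t_0))^-\|_{L^6}\lesssim1$.

Consider $\mathcal H=E_\delta-\Theta_1\mathcal S_\delta+\frac a3|\Omega|\Theta_1^4$. Explicitly,
\begin{multline*}
\mathcal H(t)=\int_\Omega\Big(\frac{\delta+\ro}2|\uu|^2+\frac{\ro^\gamma}{\gamma-1}+\frac{\delta\ro^\Gamma}{\Gamma-1}+\delta\ro^2\\
+(\delta+c_v\ro)(\te-\Theta_1\ln\te)+\Theta_1\ro\ln\ro+aF(\te)\Big),
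\end{multline*}
where
\[
F(\te)=\te^4-\Theta_1^4-\tfrac43\Theta_1(\te^3-\Theta_1^3)\ge\max\{0,\ \tfrac12\te^4-C\Theta_1^4\}.
\]
By \eqref{e2}, $\osc\mathcal H\lesssim W$.

We estimate $\mathcal H(t_0)$. The kinetic term is $\lesssim Z$. We have $\|\ro\|_{L^{6/5}}+\int_\Omega\ro^{7/6}\lesssim Z^{1/2}$, so the first two terms of the second line are at most $CWZ^{1/2}\lesssim Z$. By Jensen's inequality, $\int_\Omega\te^3\ge|\Omega|\Theta_1^3$. Hence \eqref{a1} gives $\int_\Omega F(\te)\lesssim W^{5/2}\lesssim Z^{5/4}$.

At every time we have $\te-\Theta_1\ln\te\ge\frac12\te-2\Theta_1^2$ and $\ro\ln\ro\ge-1$. Combining these facts, we obtain
\begin{equation}\label{a2}
N:=Z^{5/4}+\esssup_t\int_\Omega\big((\delta+\ro)|\uu|^2+\Pi(\ro)+\ro\te+F(\te)\big)\lesssim Z^{5/4}+\int_Q\Pi(\ro).
\end{equation}
Since $W^{5/2}\lesssim N$, the lower bound on $F$ implies
\begin{equation}\label{a3}
\|\Theta\|_{L^\infty(S^1)}\lesssim\|\te\|_{L^\infty(L^4)}\lesssim N^{1/4}+W\lesssim N^{2/5}.
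\end{equation}

\emph{The pressure.}
Because $\Theta$ does not depend on $x$, equation \eqref{momd} has the form \eqref{sys} with
\[
P=\Pi(\ro)+\ro\te+\frac a3(\te^4-\Theta^4)^+,\qquad\TT=\SSS+\frac a3(\Theta^4-\te^4)^+\II .
\]
By \eqref{a1} and \eqref{a3}, $\|(\Theta^4-\te^4)^+\|_{L^2(Q)}\lesssim N$. Since $\|g\|_{L^{8/3}}^{2/3}\lesssim\|\te\|_{L^4}$, they also give
\[
\int_Q|\te^4-\Theta^4|\lesssim N+\|g\|_{L^\infty(L^{8/3})}^{2/3}\|g\|^2_{L^2(L^{8/3})}\lesssim N .
\]
Together with \eqref{e4}, these bounds verify \eqref{hyp} with $\beta=1$. So Proposition~\ref{Pdens} applies. Its last assertion absorbs the integral in \eqref{a2}, and \eqref{d2} gives $Z\lesssim N^{16/21}$. Therefore
\[
N\lesssim Z^{5/4}\lesssim N^{20/21}.
\]
Thus $N$, $Z$ and $W$ are bounded uniformly in $\delta$, and by \eqref{a3} so is $E_\delta$. Proposition~\ref{Punif} now follows from \eqref{e1}, \eqref{d1} and \eqref{d3}. \qed

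\end{document}
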